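\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Superrigid left-right wreath product actions]{The classification of continuous orbit equivalence superrigid left-right wreath product actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

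\begin{document}

\begin{abstract}
Jiang proved that the left-right wreath product action on $(\Z/p\Z)^{\Gamma_1}$ is continuous orbit equivalence superrigid when $\Gamma_1$ is finitely generated, non-torsion, non-amenable and icc. We determine all countably infinite groups $\Gamma_1$ and all primes $p$ for which superrigidity holds. When $\Gamma_1$ has no non-trivial finite normal subgroup, it holds exactly if $\Gamma_1$ is neither locally finite nor virtually cyclic. The proof uses a characterization of the continuous cocycle superrigid generalized full shifts, and a description of the continuous orbit equivalence class by shift-invariant group laws.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, acting groups and index sets are countable and discrete, spaces are compact Hausdorff, and groups act on spaces by homeomorphisms.

Following Li \cite{Li}, two actions are continuously orbit equivalent if a homeomorphism matches their orbits with continuous orbit cocycles. An action is \emph{continuous orbit equivalence superrigid}, or simply \emph{superrigid}, if every topologically free action that is continuously orbit equivalent to it is conjugate to it. Here the second acting group is arbitrary, and a conjugacy includes an isomorphism of the two groups.

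Let $\Gamma_1$ be an infinite group and let $\Gamma$ be the group of permutations $i\mapsto sit^{-1}$ of $\Gamma_1$, where $s,t\in\Gamma_1$. Thus $\Gamma=\Gamma_1\times\Gamma_1$ if $\Gamma_1$ has trivial center. For a prime $p$, the \emph{left-right wreath product action}
\[\alpha_p:\ \F_p\wr_{\Gamma_1}\Gamma\curvearrowright \F_p^{\Gamma_1},\qquad \F_p=\Z/p\Z,\]
is minimal and topologically free. Building on a measurable theorem of Drimbe and Vaes \cite{DV}, Jiang \cite[Theorem 1.1]{J} proved that $\alpha_p$ is superrigid if $\Gamma_1$ is finitely generated, non-torsion, non-amenable and icc. Bruce and Takeishi \cite[Theorem 2.12]{BT} recently combined \cite{CJ,Co,J} to obtain the underlying cocycle superrigidity for all finitely generated groups that are not virtually cyclic. With \cite[Corollary 4.8]{J}, this gives superrigidity of $\alpha_p$ for all finitely generated icc groups. To our knowledge, this is the widest class covered by earlier work.

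We decide when $\alpha_p$ is superrigid, with no hypothesis on $\Gamma_1$ or $p$. The principal case reads as follows.

\begin{thm}\label{thm:main}
Let $p$ be a prime and let $\Gamma_1$ be an infinite group with no non-trivial finite normal subgroup, e.g.\ an icc group or a torsion-free group. Then $\alpha_p$ is continuous orbit equivalence superrigid if and only if $\Gamma_1$ is neither locally finite nor virtually cyclic.
\end{thm}

New examples include the free group of infinite rank, $\mathbb Q$, and all torsion-free nilpotent groups other than $\Z$. Taking $\Gamma_1=\Z^d$, we find that the lamplighter action $\F_p\wr\Z^d\curvearrowright\F_p^{\Z^d}$ is superrigid if and only if $d\ge2$.

The general answer involves the \emph{FC-center} of $\Gamma_1$, the subgroup of elements with finite conjugacy class. It also involves \emph{$p$-rigidity} of a finite normal subgroup $K$, an explicit finite condition on the group algebra $\F_pK$ that includes $p\nmid|K|$ (Definition \ref{def:prigid}).

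\begin{thm}\label{thm:full}
Let $p$ be a prime and let $\Gamma_1$ be any infinite group, with FC-center $\Phi$. Then $\alpha_p$ is superrigid if and only if $\Gamma_1$ is neither locally finite nor virtually cyclic and one of the following holds:
\begin{itemize}
\item[(a)] $\Phi$ is torsion-free;
\item[(b)] $\Phi$ is a torsion group and every finite normal subgroup of $\Gamma_1$ is $p$-rigid.
\end{itemize}
In particular, $\alpha_p$ is superrigid for every prime $p$ if and only if $\Gamma_1$ is not locally finite, is not virtually cyclic, and has no non-trivial finite normal subgroup.
\end{thm}

The dependence on $p$ is real. Example \ref{ex:five} gives a group for which $\alpha_p$, with $p$ odd, is superrigid exactly when $p\equiv\pm2\pmod5$.

The first ingredient is a cocycle theorem. Continuous cocycle superrigidity was proved for full shifts of $\Z^d$, $d\geq2$, by Schmidt \cite{Sch}, and for one-ended groups by Chung--Jiang \cite{CJ} and Cohen \cite{Co}. For generalized full shifts, sufficient conditions were given in \cite{J19} and \cite[Theorem 3.1]{J}. The next theorem answers both questions in \cite[Section 5]{J}. One-ended actions are introduced in Definition \ref{def:ends}.

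\begin{thm}\label{thm:cocycle}
Let $\Gamma\curvearrowright I$ be an action with infinite orbits and let $X_0$ be a disconnected compact Hausdorff space. Then $\Gamma\curvearrowright X_0^I$ is continuous cocycle superrigid if and only if $\Gamma\curvearrowright I$ is one-ended.
\end{thm}

For connected $X_0$ every continuous cocycle is a homomorphism, so nothing is lost. If $\Gamma$ is finitely generated and $I=\Gamma/H$, one-endedness means that the Kropholler--Roller invariant $\widetilde e(\Gamma,H)$ equals $1$. The left-right action is one-ended exactly when $\Gamma_1$ is neither locally finite nor virtually cyclic.

Let us outline the rest of the argument. In \cite{DV,J}, the icc assumption forces the orbit cocycle of a lamp to depend on a single coordinate. This fails when $\Phi\ne\{e\}$. We show instead that every topologically free action in the continuous orbit equivalence class comes from a shift-invariant compact group law on $\F_p^{\Gamma_1}$, and we then determine when this law is essentially unique. For torsion-free $\Phi$, we use unique factorization in $\F_p[\Z^d]$ and the index of a reversible cellular automaton. For torsion $\Phi$, we use representations of finite groups. The same method extends \cite[Theorem 4.7]{J} to infinite base spaces (Theorem \ref{thm:base}).

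Section \ref{sec:prelim} fixes notation. Section \ref{sec:cocycle} proves Theorem \ref{thm:cocycle}. Section \ref{sec:coe} describes continuous orbit equivalence classes by group laws, and Section \ref{sec:laws} analyzes these laws. Theorems \ref{thm:main} and \ref{thm:full} are proved in Section \ref{sec:proof}. Section \ref{sec:questions} lists two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized full shifts and wreath product actions}
An action $\Gamma\curvearrowright I$ induces the \emph{generalized full shift} on $X=X_0^I$, given by $(\gamma x)_i=x_{\gamma^{-1}i}$. Two points of $X$ are \emph{homoclinic} if they differ in finitely many coordinates. We fix a constant configuration $o\in X$ and write $\Delta$ for its homoclinic class, which is dense in $X$.

By compactness, a continuous map $f$ from $X$ to a discrete set depends on finitely many coordinates. There is a smallest such set of coordinates, denoted by $\dep f$. It consists of those $i$ for which changing only the $i$-th coordinate can change the value of $f$.

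If all orbits in $I$ are infinite, then for finite $F,J\subset I$ there is $g\in\Gamma$ with $gJ\cap F=\emptyset$ \cite[Lemma 2.4]{PV}.

Given an action $\Lambda\curvearrowright X_0$, the direct sum $\Lambda^{(I)}$ acts coordinatewise on $X$. This defines the \emph{generalized wreath product action} of $W=\Lambda\wr_I\Gamma=\Lambda^{(I)}\rtimes\Gamma$. We write $\lambda_{(i)}$ for the copy of $\lambda\in\Lambda$ at $i$. The action of $W$ is topologically free if $|X_0|\ge2$, the action $\Lambda\curvearrowright X_0$ is topologically free, and each non-trivial element of $\Gamma$ moves infinitely many points of $I$ \cite[Lemma 4.2]{J}.

\subsection{Cocycles and continuous orbit equivalence}
A \emph{cocycle} is a map $c:\Gamma\times X\to G$ with $c(gh,x)=c(g,hx)c(h,x)$. The action is \emph{continuous cocycle superrigid} if every continuous cocycle into a countable discrete group has the form $c(g,x)=b(gx)^{-1}\delta(g)b(x)$, with $b$ continuous and $\delta$ a homomorphism.

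We regard topologically free actions as groups of homeomorphisms. A homeomorphism \emph{has germs in} a group $G$ if near each point it agrees with an element of $G$. Two topologically free actions of groups $W$ and $G$ are continuously orbit equivalent if and only if, after identifying the spaces by a homeomorphism, each element of either group has germs in the other. In that case let $c(w,x)$ be the unique element of $G$ that agrees with $w$ near $x$. Then $c$ is a continuous cocycle, and $c(\cdot,x):W\to G$ is a bijection for every $x$; see \cite[Section 2]{Li}.

\subsection{Balanced actions}\label{ss:balanced}
Call a transitive action $\Gamma\curvearrowright I$ \emph{balanced} if $\Stab(j)i$ is finite whenever $\Stab(i)j$ is finite. Suppose this holds, and let $J(i)\subset I$ be finite sets with $J(\gamma i)=\gamma J(i)$. The pairs $(i,j)$ with $j\in J(i)$ form finitely many $\Gamma$-orbits. So $\{i:j\in J(i)\}$ is a finite union of finite $\Stab(j)$-orbits. Hence there is a $\Gamma$-invariant graph on $I$ of bounded degree, possibly disconnected, whose balls satisfy $J(i)\subset B(i,1)$.

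In particular, let $X_0$ be finite and let $f:X^k\to X$ be continuous and equivariant. For a suitable graph, the $i$-th coordinate of $f$ depends only on the coordinates in $B(i,1)$. So each input coordinate influences only finitely many output coordinates.

\subsection{Left-right translation and the FC-center}\label{ss:FC}
Let $\Gamma\curvearrowright I=\Gamma_1$ be the left-right action. The fixed point set of a non-trivial element is empty or a coset of a proper subgroup, so its complement is infinite. The group $\Stab(e)$ acts by conjugation. Thus $\Stab(i)j$ is finite if and only if $i^{-1}j\in\Phi$, and the action is balanced.

We use some standard facts from \cite[Section 14.5]{Rob}. Every finite subset of $\Phi$ lies in a finitely generated subgroup $L\le\Phi$ that is normal in $\Gamma_1$. The center of such an $L$ has finite index. If $\Phi$ is torsion-free then $L\cong\Z^d$, and if $\Phi$ is torsion then $L$ is finite. Moreover, $\Phi$ is torsion-free if and only if $\Gamma_1$ has no non-trivial finite normal subgroup.

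For $L$ normal in $\Gamma_1$, let $P_L$ be the group of permutations of $L$ generated by the translations of $L$ and the conjugations by $\Gamma_1$. The group $\Gamma$ permutes the cosets of $L$ transitively, and the stabilizer of the coset $L$ acts on it through $P_L$.

\begin{definition}\label{def:prigid}
Let $K$ be a finite normal subgroup of $\Gamma_1$ with $p\nmid|K|$. Write $\F_pK=B_1\oplus\dots\oplus B_m$ as the sum of its minimal $\Gamma_1$-invariant two-sided ideals. These are pairwise non-isomorphic irreducible $P_K$-modules. Put $V_j=\bigoplus_{k\ne j}B_k$. We call $K$ \emph{$p$-rigid} if:
\begin{itemize}
\item[(R1)] for each irreducible character $\chi$ of $K$, every Galois conjugate of $\chi$ is $\Gamma_1$-conjugate to $g\mapsto\chi(g^{p^a})$ for some $a\ge0$;
\item[(R2)] for each $j$, every normalized $P_K$-equivariant $2$-cocycle $V_j\times V_j\to B_j$ defines a central extension that is an elementary abelian group.
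\end{itemize}
A finite normal subgroup of order divisible by $p$ is not $p$-rigid.
\end{definition}

For odd $p$, condition (R2) says that there is no non-zero equivariant alternating bilinear map $V_j\times V_j\to B_j$. Indeed, such a map is a non-symmetric cocycle. Conversely, the commutator of an extension is such a map. If it vanishes, the $p$-th power map is an equivariant linear map $V_j\to B_j$, hence zero.

\section{Cocycle superrigidity and ends of actions}\label{sec:cocycle}

\begin{definition}\label{def:ends}
A \emph{separation function} for $\Gamma\curvearrowright I$ assigns a finite set $D(g,h)\subset I$ to each pair $g,h\in\Gamma$, so that $D(sg,sh)=sD(g,h)$ for all $s\in\Gamma$ and, for each $i\in I$,
\[g\sim_ih\iff i\notin D(g,h)\]
is an equivalence relation on $\Gamma$. It is \emph{bounded} if there is a finite $F\subset I$ with $D(g,h)\subset gF\cup hF$ for all $g,h$. The action is \emph{one-ended} if its orbits are infinite and all its separation functions are bounded.
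\end{definition}

For a transitive action with base point $i_0$, boundedness means that for some finite $F$, all $g$ with $g^{-1}i_0\notin F$ are $\sim_{i_0}$-equivalent.

Before proving Theorem \ref{thm:cocycle}, we identify this property in two cases. Call a subset of $\Gamma$ \emph{$H$-finite} if it lies in finitely many cosets $Hg$, and call $S\subset\Gamma$ \emph{almost invariant} if $S\triangle Sg$ is $H$-finite for all $g$. For $H$ of infinite index, $\widetilde e(\Gamma,H)=1$ means that every almost invariant set is $H$-finite or has $H$-finite complement \cite{KR}.

\begin{proposition}\label{prop:KR}
Let $\Gamma$ be finitely generated and let $H\le\Gamma$ have infinite index. Then $\Gamma\curvearrowright\Gamma/H$ is one-ended if and only if $\widetilde e(\Gamma,H)=1$.
\end{proposition}

\begin{proof}
Put $i_0=eH$. Suppose $\widetilde e(\Gamma,H)=1$, let $D$ be a separation function and write $\sim$ for the $H$-invariant relation $\sim_{i_0}$. We have $g\sim gs$ unless $g^{-1}i_0\in D(e,s)$. So every class is almost invariant, and there is an $H$-finite set outside which $g\sim gs$ for all $s$ in a finite symmetric generating set. Unless there is only one class, every class meets this set. Hence there are finitely many $H$-orbits of classes. As $\Gamma$ is not $H$-finite, some class is not $H$-finite. Its complement is then $H$-finite, so $D$ is bounded.

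Conversely, let $S$ be almost invariant, with neither $S$ nor its complement $H$-finite. Declare $g\sim h$ if $1_S(kg)=1_S(kh)$ for all $k\in H$, and put $D(g,h)=\{\gamma i_0:\gamma^{-1}g\not\sim\gamma^{-1}h\}$. These sets are finite by almost invariance, so $D$ is a separation function. Each class lies in $S$ or in its complement, so $D$ is not bounded.
\end{proof}

\begin{proposition}\label{prop:LR}
The left-right action on an infinite group $\Gamma_1$ is one-ended if and only if $\Gamma_1$ is neither locally finite nor virtually cyclic.
\end{proposition}

\begin{proof}
Suppose $\Gamma_1$ is neither. Let $D$ be a separation function and pull $\sim_e$ back to a relation $\sim$ on $\Gamma_1\times\Gamma_1$. Since $(a,b)^{-1}e=a^{-1}b$, for each $s\in\Gamma_1$ there is a finite set $E_s$ such that
\begin{equation}\label{eq:moves}
(as,b)\sim(a,b)\sim(a,bs)\quad\text{whenever }a^{-1}b\notin E_s.
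\end{equation}
Fix a finite symmetric set $S$ generating an infinite subgroup $L_0$, and put $E=\bigcup_{s\in S}E_s$. The graph on $\Gamma_1$ with edges $\{g,gs\}$, $s\in S$, is locally finite and has infinite components. Let $F$ be the union of $E$ and the finite components of $\Gamma_1\setminus E$. It is finite. If $a^{-1}b\notin F$, then \eqref{eq:moves} gives $(a,b)\sim(a,z)$ for infinitely many $z\in bL_0$.

Take $(a,b)$ and $(a',b')$ with $a^{-1}b,\,a'^{-1}b'\notin F$. We must show that they are equivalent. Let $L$ be a finitely generated subgroup containing $L_0,a,b,a',b'$. By \eqref{eq:moves}, either entry of a pair in $L\times L$ can be moved along an edge of the Cayley graph of $L$, without changing the class, provided the two entries are far enough apart. So for an end $\xi$ of $L$ and $w\in L$, the class of $(w,z)$ is constant for $z\in L$ near $\xi$, and it does not depend on $w$. Call it $R(\xi)$, and define $R'(\xi)$ in the same way using $(z,w)$. By the previous paragraph, the classes of $(a,b)$ and $(a',b')$ are values of $R$. It suffices to choose $L$ so that $R$ is constant.

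Let $\xi\neq\eta$ be ends. Let $U$ and $V$ be the components containing them in the complement of a large ball. If the ball is large enough, $U$ and $V$ are so far apart that $V\times U$ lies in one class. Hence $R(\xi)=R'(\eta)$. It follows that $R$ is constant unless $L$ has exactly two ends.

It remains to treat the case where every possible $L$ is two-ended, hence virtually cyclic. Then $\langle L_0,E\rangle\neq\Gamma_1$. Choose $u$ outside this subgroup, and choose $L$ containing $u$. Since $L_0uL_0\cap E=\emptyset$, the set $L_0\times uL_0$ lies in one class. As $L_0$ has finite index in $L$, the coset $uL_0$ accumulates at both ends of $L$. Thus $R$ is constant.

For the converse we give separation functions with $|D(g,h)|$ unbounded. Suppose $\Gamma_1$ is an increasing union of finite subgroups $K_n$, and let $P_n\le\Gamma$ be the image of $K_n\times K_n$. For $g\ne h$ put $D(g,h)=gK_n=hK_n$, where $n$ is minimal with $g^{-1}h\in P_n$. Put $D(g,g)=\emptyset$. This is a separation function because $n$ satisfies the ultrametric inequality.

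Suppose instead that $\Gamma_1$ has an infinite cyclic normal subgroup $\langle t\rangle$ of finite index, with transversal $T$. For $\tau\in T$, put $\epsilon(t^n\tau)=1$ if $n\ge0$ and $\epsilon(t^n\tau)=-1$ if $n<0$. There is a homomorphism $\chi:\Gamma\to\{\pm1\}$ with $\gamma(ti)=t^{\chi(\gamma)}\gamma(i)$. For each $\gamma$,
\begin{equation}\label{eq:sign}
\epsilon(\gamma i)=\chi(\gamma)\epsilon(i)\quad\text{for all but finitely many }i.
\end{equation}
Take $D(g,h)=\{i:\chi(g)\epsilon(g^{-1}i)\ne\chi(h)\epsilon(h^{-1}i)\}$.
\end{proof}

The next proof uses the cocycle on the homoclinic relation from \cite{Sch,CJ,Co}. Recording its dependence sets in a separation function removes the need for geodesics or invariant measures.

\begin{proof}[Proof of Theorem \ref{thm:cocycle}]
Suppose the action is one-ended and let $c:\Gamma\times X\to G$ be a continuous cocycle. By the cocycle identity,
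\[D(g,h)=\dep\big(c(g^{-1},\cdot)\,c(h^{-1},\cdot)^{-1}\big)\]
is a separation function. Let $F$ bound it. For $x,y$ that agree outside a finite set $J$, choose $g$ with $gJ\cap F=\emptyset$ and put
\[\kappa(x,y)=c(g,x)^{-1}c(g,y).\]
If $h$ is another choice, then $D(g^{-1},h^{-1})\subset g^{-1}F\cup h^{-1}F$ misses $J$. So $c(g,x)c(h,x)^{-1}=c(g,y)c(h,y)^{-1}$, and $\kappa$ is well defined. Using a common $g$ gives $\kappa(x,y)\kappa(y,z)=\kappa(x,z)$. Using $gs^{-1}$ for the pair $(sx,sy)$ gives
\begin{equation}\label{eq:kappa}
\kappa(sx,sy)=c(s,x)\,\kappa(x,y)\,c(s,y)^{-1}.
\end{equation}
Using $g=e$ gives $\kappa(x,y)=e$ when $x|_F=y|_F$. Therefore $b(x)=\kappa(o,x)$, defined on $\Delta$, depends only on $x|_F$. It is continuous in $x|_F$, since one $g$ works for $J=F$. So $b$ extends continuously to $X$. The map $\delta=c(\cdot,o)$ is a homomorphism, and \eqref{eq:kappa} gives $c(s,x)=b(sx)^{-1}\delta(s)b(x)$ on $\Delta$. By density this holds on $X$.

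Conversely, suppose the shift is continuous cocycle superrigid and let $D$ be a separation function. Write $[g]_i$ for the $\sim_i$-class of $g$. Let $M$ be the free abelian group on the pairs $(i,[g]_i)$, which $\Gamma$ permutes. Choose a continuous surjection $u:X_0\to\{0,1\}$ and put
\[m(s,x)=\sum_{i\in I}u((sx)_i)\big((i,[e]_i)-(i,[s]_i)\big)\in M.\]
Only the terms with $i\in D(e,s)$ contribute. The sums telescope to give $m(st,x)=m(s,tx)+s\,m(t,x)$. So $c(s,x)=m(s,x)s$ is a continuous cocycle into $M\rtimes\Gamma$, and $\dep c(s,\cdot)=s^{-1}D(e,s)=D(s^{-1},e)$. Write $c(s,x)=b(sx)^{-1}\delta(s)b(x)$ and put $F=\dep b$. Then $D(s^{-1},e)\subset s^{-1}F\cup F$ for all $s$. By equivariance, $D$ is bounded.
\end{proof}

\begin{remark}
The first half of the proof applies unchanged to the action coinduced from any $H\curvearrowright X_0$ with a fixed point. By Proposition \ref{prop:KR}, the subgroup in \cite[Theorem 1.1]{J19} therefore need not be commensurated or finitely generated.
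\end{remark}

\section{Continuous orbit equivalence classes of generalized wreath product actions}\label{sec:coe}

In this section we make the following \textbf{standing assumption}: $\Gamma\curvearrowright I$ is transitive, one-ended and balanced, and each non-trivial element of $\Gamma$ moves infinitely many points. By \S\ref{ss:FC} and Proposition \ref{prop:LR}, this holds for the left-right action when $\Gamma_1$ is neither locally finite nor virtually cyclic.

Let $\Lambda$ be a non-trivial finite group acting on itself by left translation. Put $X=\Lambda^I$, and let $o$ be the constant configuration $e$. An \emph{invariant law} is a topological group structure $*$ on the space $X$, with identity $o$, for which $\Gamma$ acts by automorphisms. By \S\ref{ss:balanced}, $\Delta$ is a subgroup of $(X,*)$. Let $N_*$ be the group of left translations by elements of $\Delta$, and let $G_*=N_*\rtimes\Gamma$, acting on $X$. The coordinatewise law gives $W=\Lambda\wr_I\Gamma$.

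\begin{thm}\label{thm:laws}
Let $\Lambda$ and $X$ be as above.
\begin{itemize}
\item[(i)] Up to conjugacy, the topologically free actions that are continuously orbit equivalent to $W\curvearrowright X$ are exactly the actions $G_*\curvearrowright X$, where $*$ is an invariant law.
\item[(ii)] If the compact groups $(X,*)$ and $(X,\circ)$ are $\Gamma$-equivariantly isomorphic, then $G_*$ and $G_\circ$ are conjugate. If $G_*$ and $G_\circ$ are conjugate, then the compact groups are isomorphic; if they are also abelian, the isomorphism can be taken equivariant up to an automorphism of $\Gamma$.
\end{itemize}
\end{thm}

When stabilizers have no other finite orbits, we can allow a general base. The case of a finite base and an icc group $\Gamma$ is \cite[Theorem 4.7]{J}.

\begin{thm}\label{thm:base}
Suppose that $\Stab(i)$ has infinite orbits on $I\setminus\{i\}$. Let $\Lambda\curvearrowright X_0$ be a topologically free action of a non-trivial group, with an invariant Radon probability measure of full support. The topologically free actions that are continuously orbit equivalent to $\Lambda\wr_I\Gamma\curvearrowright X_0^I$ are, up to conjugacy, exactly the actions $\Lambda_0\wr_I\Gamma\curvearrowright X_0^I$, where $\Lambda_0\curvearrowright X_0$ is topologically free and continuously orbit equivalent to $\Lambda\curvearrowright X_0$.
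\end{thm}

\begin{cor}
Let $\Gamma_1$ be icc and not locally finite. If $\Lambda\curvearrowright X_0$ is as in Theorem \ref{thm:base} and is superrigid, then $\Lambda\wr_{\Gamma_1}\Gamma\curvearrowright X_0^{\Gamma_1}$ is superrigid. For a non-trivial finite group $\Lambda$ acting on itself, the wreath product action is superrigid if and only if every group of order $|\Lambda|$ is cyclic.
\end{cor}

\begin{proof}
Only the last ``only if'' is not immediate from Theorem \ref{thm:base}. If $\Lambda'$ is a non-cyclic group of order $n$, then $(\Lambda')^I$ is non-abelian or has exponent less than $n$. So $(\Lambda')^I\not\cong(\Z/n\Z)^I$, and Theorem \ref{thm:laws} gives two non-conjugate actions in the class.
\end{proof}

Both theorems rest on the following lemma. Its first step adapts Steps 1 and 4 of the proof of \cite[Theorem 4.7]{J}, which in turn follow \cite{DV}.

\begin{lem}\label{lem:normal}
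Let $\Lambda\curvearrowright X_0$ be a topologically free action of a non-trivial group, with an invariant Radon probability measure of full support. Let a topologically free action of $G$ be continuously orbit equivalent to $W=\Lambda\wr_I\Gamma\curvearrowright X$. After a conjugacy, $G$ acts on $X$, has the same germs as $W$, and contains $\Gamma$. Moreover $G=N\rtimes\Gamma$, where the orbit cocycle $\omega:W\times X\to G$ satisfies
\[\omega(w,x)\in N\iff w\in\Lambda^{(I)}.\]
\end{lem}

\begin{proof}
\textbf{Step 1: arranging that $\Gamma\le G$.} Identify the spaces so that $G$ and $W$ have the same germs, with orbit cocycle $c$. By Theorem \ref{thm:cocycle}, $c(\gamma,x)=b(\gamma x)^{-1}\delta(\gamma)b(x)$ for $\gamma\in\Gamma$. Since $\delta(\gamma)=b(o)c(\gamma,o)b(o)^{-1}$, the homomorphism $\delta$ is injective. Put
\[\psi(x)=b(x)x,\qquad c_1(w,x)=b(wx)c(w,x)b(x)^{-1}.\]

Let $Z$ be the set of $w\in W$ with $c_1(w,x)=e$ for some $x$. For such $w$ and $x$, the element $c(w,x)$ lies in the finite set $b(X)^{-1}b(X)$. By compactness, each element of $G$ agrees locally with only finitely many elements of $W$. So $Z$ is finite. It is invariant under conjugation by $\Gamma$, because $c_1(\gamma w\gamma^{-1},\gamma x)=\delta(\gamma)c_1(w,x)\delta(\gamma)^{-1}$. An element of $W\setminus\Gamma$ has infinitely many $\Gamma$-conjugates, since the support of its $\Lambda^{(I)}$-part has infinitely many translates. Thus $Z\subset\Gamma$, and $Z=\{e\}$ by injectivity of $\delta$.

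Suppose $\psi(x)=\psi(x')$. Choose $w$ with $c(w,x)=b(x')^{-1}b(x)$. Then $wx=x'$ and $c_1(w,x)=e$, so $x=x'$. Hence $\psi$ is injective. It agrees with elements of $W$ on the pieces of a finite clopen partition, so the closed set $\psi(X)$ has full product measure. By full support, $\psi$ is a homeomorphism. As $\psi\gamma=\delta(\gamma)\psi$, the group $\psi^{-1}G\psi$ contains $\Gamma$ and has the same germs as $W$. We replace $G$ by this group. Its orbit cocycle $\omega$ satisfies $\omega(\gamma,x)=\gamma$.

\textbf{Step 2: the subgroup $N$.} Fix $\lambda\ne e$ in $\Lambda$ and put $u_i=\omega(\lambda_{(i)},o)$. Let $N$ be the subgroup of elements of $G$ that commute with all but finitely many $u_i$. It is normalized by $\Gamma$, since $\gamma u_i\gamma^{-1}=u_{\gamma i}$.

The sets $\dep\omega(\lambda_{(i)},\cdot)$ form an equivariant family. By \S\ref{ss:balanced}, each $y\in\Delta$ satisfies $\omega(\lambda_{(i)},y)=u_i$ for all but finitely many $i$. So for $w\in W$, $y\in\Delta$ and all but finitely many $i$,
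\begin{align*}
\omega(w\lambda_{(i)},y)&=\omega(w,\lambda_{(i)}y)\,\omega(\lambda_{(i)},y)=\omega(w,y)\,u_i,\\
\omega(\lambda_{(i)}w,y)&=\omega(\lambda_{(i)},wy)\,\omega(w,y)=u_i\,\omega(w,y).
\end{align*}
As $\omega(\cdot,y)$ is injective, $\omega(w,y)\in N$ if and only if $w$ commutes with all but finitely many $\lambda_{(i)}$. This happens exactly when $w\in\Lambda^{(I)}$, since non-trivial elements of $\Gamma$ move infinitely many points. By density the equivalence holds for all $y\in X$. Finally, $\omega(a\gamma,o)=\omega(a,o)\gamma$ for $a\in\Lambda^{(I)}$, which gives $G=N\rtimes\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laws}]
\textbf{Step 1: from laws to actions.} Let $*$ be an invariant law. For $v\in\Delta$, the points $v*x$ and $x=o*x$ agree outside a finite set independent of $x$, by \S\ref{ss:balanced}. So the elements of $N_*$ have germs in $\Lambda^{(I)}$. Similarly, for $a\in\Lambda^{(I)}$, the point $(ax)*x^{-1}$ agrees with $o$ outside a fixed finite set, where the inverse is taken for $*$. It is therefore a locally constant function of $x$ with values in $\Delta$, so $a$ has germs in $N_*$. Thus $G_*$ and $W$ have the same germs.

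If $n\gamma\in G_*$ is the identity on a non-empty open set, then $\gamma=e$ by topological freeness of $W$. Then $n=e$, since $N_*$ acts freely. So $G_*$ is topologically free.

\textbf{Step 2: from actions to laws.} Let $G=N\rtimes\Gamma$ be as in Lemma \ref{lem:normal}. Identify $\Delta$ with $\Lambda^{(I)}$. For $v\in\Delta$, the element $T_v=\omega(v,o)$ is the unique element of $N$ that sends $o$ to $v$. We claim that $(v,x)\mapsto T_vx$ extends continuously to $X\times X$.

Each element of $N$ has germs in $\Lambda^{(I)}$. So it alters finitely many coordinates, according to the values of finitely many coordinates. For each $i$ there are only finitely many elements $\omega(\lambda_{(i)},x)$, and these sets are permuted by $\Gamma$. By \S\ref{ss:balanced} we can choose an invariant graph of bounded degree such that:
\begin{itemize}
\item the element $\omega(\lambda_{(i)},x)$ depends only on $\lambda$ and $x|_{B(i,1)}$;
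\item it acts as a permutation of $\Lambda^{B(i,1)}$, leaving the other coordinates unchanged.
\end{itemize}
Partition $I=I_1\sqcup\dots\sqcup I_k$ so that distinct points of each $I_r$ are at distance at least $3$. For $v\in\Delta$, let $v^r$ agree with $v$ on $I_1\cup\dots\cup I_r$ and with $o$ elsewhere. The cocycle identity gives
\[T_{v^r}=\Big(\prod_{i\in I_r}\omega\big((v_i)_{(i)},v^{r-1}\big)\Big)T_{v^{r-1}}.\]
The factors in the product act on disjoint balls $B(i,1)$, and the one at $i$ is determined by $v|_{B(i,1)}$. By induction, $(T_vx)_j$ depends only on the restrictions of $v$ and $x$ to $B(j,2k)$. This proves the claim.

Denote the extension by $v*x$. On the dense set $\Delta$ it is a $\Gamma$-invariant group law with identity $o$. So $(X,*)$ is a compact monoid on which $\Gamma$ acts by automorphisms. The set of pairs $(x,y)$ with $x*y=y*x=o$ is compact and has dense projection to $X$. Hence every element is invertible and inversion is continuous. Thus $*$ is an invariant law and $G=G_*$. This proves (i).

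\textbf{Step 3: conjugacies.} An equivariant isomorphism of compact groups preserves $\Delta$ by \S\ref{ss:balanced}, so it conjugates $G_*$ to $G_\circ$.

Conversely, suppose $hG_*h^{-1}=G_\circ$ for a homeomorphism $h$. Let $\cT_*$ be the compact group of all left $*$-translations, and put $\cT=h\cT_*h^{-1}$. This group acts simply transitively on $X$, and it is normalized by $G_\circ$, hence by $\Gamma$. Identifying $\cT$ with $X$ by evaluation at $o$, we see that $\cT=\cT_\diamond$ for an invariant law $\diamond$.

An element $g\in hN_*h^{-1}$ lies in $G_\circ$, so $go\in\Delta$. Hence $g\in N_\diamond$. By Step 1, $g$ has germs in $\Lambda^{(I)}$, which forces $g\in N_\circ$. By symmetry $hN_*h^{-1}=N_\circ$. Taking closures gives $h\cT_*h^{-1}=\cT_\circ$, and so an isomorphism $\theta:(X,*)\to(X,\circ)$. There is an automorphism $\tau$ of $\Gamma$ with $h\gamma h^{-1}\in N_\circ\tau(\gamma)$. If the laws are abelian, then $N_\circ$ centralizes $\cT_\circ$, and $\theta(\gamma x)=\tau(\gamma)\theta(x)$.
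\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
If $\Lambda_0$ and $\Lambda$ have the same germs on $X_0$, then the wreath products have the same germs on $X$.

Conversely, let $G$ be as in Lemma \ref{lem:normal} and fix $i$. A finite $\Stab(i)$-invariant subset of $I$ is contained in $\{i\}$. So $\dep\omega(\lambda_{(i)},\cdot)\subset\{i\}$, and each $g=\omega(\lambda_{(i)},x)$ commutes with $\Stab(i)$. Let $a(y)\in\Lambda^{(I)}$ agree with $g$ near $y$. Then $a(\gamma y)=\gamma a(y)\gamma^{-1}$ for $\gamma\in\Stab(i)$. The finite sets $\dep a$ and $\bigcup_y\supp a(y)$ are therefore contained in $\{i\}$. So $g$ acts on the $i$-th coordinate alone, by a homeomorphism of $X_0$ with germs in $\Lambda$.

Let $\Lambda_0$ be generated by these homeomorphisms. It has the same germs as $\Lambda$, and it is topologically free because $G$ is. By the cocycle identity, $G$ is generated by $\Gamma$ and the elements $\omega(\lambda_{(i)},x)$. Hence $G=\Lambda_0\wr_I\Gamma$.
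\end{proof}

\section{Invariant laws for left-right translation}\label{sec:laws}

From now on $I=\Gamma_1$ carries the left-right action, $X=\F_p^I$ and $o=0$.

By \S\ref{ss:FC}, a $P_L$-equivariant map $(\F_p^L)^k\to\F_p^L$ \emph{induces} a $\Gamma$-equivariant map $X^k\to X$, acting separately on each coset of $L$. Conversely, let $*$ be an invariant law. The coordinates on which $(x*y)_e$ depends form a finite conjugation-invariant set. Therefore:
\begin{equation}\label{eq:induced}
\parbox{0.85\textwidth}{every invariant law is induced from a $P_L$-invariant law on $\F_p^L$, for some finitely generated $L\le\Phi$ that is normal in $\Gamma_1$.}
\end{equation}
If the law on $\F_p^L$ is $P_L$-equivariantly isomorphic to addition, then the induced law is $\Gamma$-equivariantly isomorphic to addition.

\subsection{The torsion-free case}
For $z\in\Z^d$, write $t^z$ for the shift by $z$ on $\F_p^{\Z^d}$. The group $GL_d(\Z)$ also acts on this space by permuting coordinates. For $d=1$ and trivial $Q$, the following result is contained in work of Kitchens \cite{Ki}.

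\begin{proposition}\label{prop:Zd}
Let $Q\le GL_d(\Z)$ be finite. Every $(\Z^d\rtimes Q)$-invariant law $*$ on $Z=\F_p^{\Z^d}$ is $(\Z^d\rtimes Q)$-equivariantly isomorphic to addition.
\end{proposition}

Equivariance under $Q$ needs a lemma. Its proof uses the index of a one-dimensional reversible cellular automaton \cite{BLR,Ka}. That the index in higher dimensions is linear in the direction is known in the setting of quantum cellular automata \cite{FH}. We give a direct proof of the form we need.

\begin{lem}\label{lem:index}
Let $Q\le GL_d(\Z)$ be finite, and let $\phi$ be a homeomorphism of $\F_p^{\Z^d}$ that fixes $0$ and commutes with the shifts. Suppose that $q\phi q^{-1}=t^{z(q)}\phi$ for every $q\in Q$, with $z(q)\in\Z^d$. Then $t^{-v}\phi$ commutes with $Q$ for some $v\in\Z^d$.
\end{lem}

\begin{proof}
It suffices to find $v\in\Z^d$ with $z(q)=qv-v$ for all $q$. We may assume $d\ge2$: otherwise add a coordinate fixed by $Q$, let $\phi$ act on each layer, and project the resulting $v$.

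\textbf{Step 1: the index.} Let $C$ be a set with a \emph{height} $h:C\to\mathbb R$ for which bounded sets have finite preimages. Consider the group of homeomorphisms $\theta$ of $\F_p^C$ that fix $0$ and for which each coordinate of $\theta^{\pm1}$ depends only on coordinates at uniformly bounded height difference from it. Let $U_k$ be the compact group of configurations supported in $\{h\ge k\}$. Then $U=\bigcup_kU_k$ is a locally compact group in which each $U_k$ is open, and $\theta$ restricts to a homeomorphism of $U$. Let $m$ be a Haar measure on $U$.

If $a$ is finitely supported, the bijection $x\mapsto\theta(\theta^{-1}(x)+a)$ is piecewise a translation, so it preserves $m$. Thus the measure $E\mapsto m(\theta E)$ is invariant under a dense subgroup of $U$, and it equals $\lambda m$ for some $\lambda>0$. Since $\theta U_0$ is a finite union of cosets of some $U_k$, we have $\lambda\in\Z[1/p]$. The same holds for $\lambda^{-1}$. Hence $\lambda=p^{-\ind\theta}$ for an integer $\ind\theta$.

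The index is a homomorphism, and it is additive over disjoint unions of sets $C$. It does not change if $h$ is altered by a bounded function or multiplied by a positive constant.

For a surjective homomorphism $\xi:\Z^d\to\Z$ and $n\ge1$, put $C_\xi=\Z^d/n\ker\xi$, with height $\xi$. By restriction to $n\ker\xi$-periodic configurations, $\phi$ acts on $\F_p^{C_\xi}$. Let $V_n(\xi)$ be its index. The index of $t^z$ on $\F_p^{C_\xi}$ is $n^{d-1}\xi(z)$, and that of $q\phi q^{-1}$ is $V_n(\xi\circ q)$. So
\begin{equation}\label{eq:Vq}
V_n(\xi\circ q)=V_n(\xi)+n^{d-1}\xi(z(q)).
\end{equation}

\textbf{Step 2: additivity.} We show that if $\xi,\eta$ are part of a basis of $\operatorname{Hom}(\Z^d,\Z)$, then
\begin{equation}\label{eq:add}
V_n(\xi+\eta)=V_n(\xi)+V_n(\eta)\quad\text{for all large }n.
\end{equation}
Choose coordinates in which $\xi,\eta$ are the first two coordinate functions, and put $s=\xi-\eta$. Choose $r\geq1$ so that the coordinate of $\phi^{\pm1}$ at $j$ depends only on sites $j'$ with $|s(j')-s(j)|\le r$. Let $n>10r$.

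In $\Z^2\times(\Z/n\Z)^{d-2}$, put $m_1=(0,-n,0)$, $m_2=(n,0,0)$ and $S=\{0\le s<n\}$. The quotients by $m_1$, $m_2$ and $m_1+m_2$ are $C_\xi$, $C_\eta$ and $C_{\xi+\eta}$. The strip $S$ is a fundamental domain for the first two, and $S\sqcup(S+m_1)$ is one for the third. So $C=S\times\{1,2\}$ is identified both with $C_\xi\sqcup C_\eta$ and with $C_{\xi+\eta}$, where in the latter case $(j,2)$ corresponds to $j+m_1$. Let $\phi_1$ and $\phi_2$ be the two resulting copies of $\phi$ on $\F_p^C$. The heights $\xi,\eta,(\xi+\eta)/2$ differ by bounded amounts on $S$. Hence $\ind\phi_1=V_n(\xi)+V_n(\eta)$ and $\ind\phi_2=V_n(\xi+\eta)$.

The two identifications differ only in how the edges of the strips are glued. A site $j$ with $n\le s(j)<2n$, seen from copy $k$, is $(j-m_k,k)$ in the first and $(j-m_k,3-k)$ in the second. Let $\sigma$ exchange the two copies over $\{0\le s<n/2\}$ and fix the rest of $C$. Within $s$-distance $4r$ of the edges, $\sigma$ turns each gluing into the other.

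Put $\psi=\phi_1^{-1}\phi_2$. Both $\psi$ and $\psi^{-1}$ leave unchanged the coordinates at $s$-distance more than $2r$ from the edges. They compute the remaining coordinates from those within $4r$ of the edges. Therefore $\sigma\psi\sigma=\phi_2^{-1}\phi_1=\psi^{-1}$. It follows that $\ind\psi=0$, which is \eqref{eq:add}.

\textbf{Step 3: conclusion.} Applying \eqref{eq:add} also to the pair $\xi+\eta,-\xi$ gives $V_n(-\xi)=-V_n(\xi)$ for large $n$. Let $v_n\in\Z^d$ list the values of $V_n$ on the standard coordinate functions. Elementary matrices and sign changes generate $GL_d(\Z)$, so each surjective $\xi$ satisfies $V_n(\xi)=\xi(v_n)$ for all large $n$. Since $Q$ is finite, \eqref{eq:Vq} now gives
\[qv_n-v_n=n^{d-1}z(q)\quad\text{for all }q\in Q\text{ and all large }n.\]
As $n^{d-1}$ and $(n+1)^{d-1}$ are coprime, an integer combination of $v_n$ and $v_{n+1}$ is the required $v$.
\end{proof}

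\begin{proof}[Proof of Proposition \ref{prop:Zd}]
The case $d=0$ is clear, so let $d\ge1$. Put $F_n=\{-n,\dots,n\}^d$. Choose $r$ so that the $l$-th coordinates of $x*y$ and of the $*$-inverse $x^{-1}$ depend only on the coordinates in $l+F_r$. Let $N$ be the group of finitely supported configurations under $*$. Under addition, the finitely supported configurations form the ring $R=\F_p[\Z^d]$, a unique factorization domain.

\textbf{Step 1: $N$ is isomorphic to an ideal of $R$.} Let $H_n\le N$ be generated by the configurations supported in $F_n$. Left multiplication by such a configuration alters only coordinates in $F_{n+r}$. So $H_n$ acts freely on $\F_p^{F_{n+r}}$, and $|H_n|$ divides $p^{|F_{n+r}|}$. Thus the profinite group $(Z,*)$ has a dense subgroup that is a union of finite $p$-groups. It is therefore pro-$p$, and it has a non-zero continuous homomorphism $\chi$ to $\F_p$.

For any such $\chi$, put $\widehat\chi(x)_l=\chi(t^{-l}x)$. This is a continuous shift-equivariant homomorphism $(Z,*)\to(Z,+)$ that maps $N$ into $R$. By density, $\widehat\chi(v)\ne0$ for some $v\in N$.

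We claim that $\widehat\chi$ is injective on $N$; the argument is a Garden of Eden count. Suppose $0\ne u\in N$ and $\widehat\chi(u)=0$. Let $u,v$ be supported in $F_k$. The group $H_{n+k}$ contains $t^lu$ and $t^lv$ for all $l\in F_n$. Since $R$ is a domain, $|\widehat\chi(H_{n+k})|\ge p^{|F_n|}$. A $*$-product of translates of $u$ whose supports are more than $2r$ apart equals their sum. So the kernel of $\widehat\chi$ in $H_{n+k}$ has at least $2^{\varepsilon|F_n|}$ elements, where $\varepsilon>0$ is independent of $n$. Hence
\[p^{|F_n|}\,2^{\varepsilon|F_n|}\le p^{|F_{n+k+r}|},\]
which fails for large $n$. This proves the claim.

Thus $N$ is isomorphic to a non-zero ideal of $R$. By density, $(Z,*)$ is abelian of exponent $p$. Dividing the ideal by the greatest common divisor of its elements, we get a shift-equivariant isomorphism $\iota$ from $N$ onto an ideal $\mathfrak b$ whose elements have greatest common divisor $1$.

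\textbf{Step 2: $\iota$ extends to an isomorphism $(Z,*)\to(Z,+)$.} If $v,v'\in N$ differ only at $l$, then $v'*v^{-1}$ is supported in $l+F_r$. So it is the translate by $l$ of one of finitely many elements. Building $v$ one site at a time, we find $r'$ with $\supp\iota(v)\subset\supp v+F_{r'}$ for all $v\in N$. Hence $\iota$ is continuous at $0$ for the product topologies. It therefore extends to a continuous homomorphism $\iota:(Z,*)\to(Z,+)$.

A continuous functional on $(Z,+)$ has the form $y\mapsto(fy)_0$ with $f\in R$. If it vanishes on $\mathfrak b$, then $f\mathfrak b=0$ and $f=0$. So $\mathfrak b$ is dense and $\iota$ is onto.

For any continuous homomorphism $\chi:(Z,*)\to\F_p$, the map $\widehat\chi\circ(\iota|_N)^{-1}:\mathfrak b\to R$ is $R$-linear. It is multiplication by an element $f$ of the fraction field, and $f\in R$ because $\mathfrak b$ has greatest common divisor $1$. By density $\widehat\chi=f\iota$ on $Z$, so $\ker\iota\subset\ker\chi$. These $\chi$ separate the points of $Z$. Hence $\iota$ is injective.

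\textbf{Step 3: equivariance under $Q$.} For $q\in Q$, the map $q\iota q^{-1}\iota^{-1}$ is a continuous automorphism of $(Z,+)$ that commutes with the shifts. So it is multiplication by a unit of $R$, which has the form $\lambda t^{z(q)}$ with $\lambda\in\F_p^\times$. The map $\iota$ permutes the constant configurations and $q$ fixes them, so $\lambda=1$. By Lemma \ref{lem:index}, some $t^{-v}\iota$ commutes with $Q$. This is the required isomorphism.
\end{proof}

\subsection{The torsion case}

\begin{proposition}\label{prop:finite}
Let $K$ be a finite normal subgroup of $\Gamma_1$ with $p\nmid|K|$, and put $P=P_K$.
\begin{itemize}
\item[(i)] If $K$ is $p$-rigid, then every $P$-invariant law on $\F_p^K$ is $P$-equivariantly isomorphic to addition.
\item[(ii)] If (R1) fails, some $P$-invariant law on $\F_p^K$ is elementary abelian and has a non-commutative ring of $P$-endomorphisms.
\item[(iii)] If (R2) fails, some $P$-invariant law on $\F_p^K$ is not elementary abelian.
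\end{itemize}
\end{proposition}

\begin{proof}
Use the notation of Definition \ref{def:prigid}. The ideals $B_j$ correspond to the orbits $O_j$ of irreducible characters of $K$ under $\Gamma_1$ and the Frobenius map $\chi(g)\mapsto\chi(g^p)$. Galois conjugation permutes these orbits, and (R1) says that it preserves each of them. The group $K\times K$ acts through $P$ by left and right translations. Its Brauer character on $B_j$ is $\sum_{\chi\in O_j}\chi\boxtimes\overline\chi$.

(i) Let $M$ be $\F_p^K$ with a $P$-invariant law. It is a finite $p$-group. Let $\gr M$ be the direct sum of the factors of a $P$-invariant central series whose factors are irreducible $\F_pP$-modules. For every subgroup $S\le P$,
\begin{equation}\label{eq:fixed}
|(\F_pK)^S|=|M^S|\le|(\gr M)^S|,
\end{equation}
with equality if $p\nmid|S|$, since fixed points lift under coprime actions.

Let $\theta$ be the Brauer character of $K\times K$ on $\gr M$. A rational combination of characters that is Galois invariant is determined by its averages over cyclic subgroups. By \eqref{eq:fixed}, the average of the Galois conjugates of $\theta$ is therefore $\sum_\chi\chi\boxtimes\overline\chi$. So $\theta=\sum_\chi m_\chi\,\chi\boxtimes\overline\chi$, where $m_\chi$ has average $1$ on each Galois orbit. The multiplicities are constant on each $O_j$, so (R1) gives $m_\chi=1$ for all $\chi$. Hence $\gr M=\bigoplus_jM_j$, where $M_j$ is an irreducible $P$-module isomorphic to $B_j$ over $K\times K$.

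Let $Q\le P$ be the stabilizer of $e\in K$, so that $\F_pK=\F_p[P/Q]$. If $M_j^Q\ne0$, then $M_j$ is a quotient of $\F_pK$, and so $M_j\cong B_j$ over $P$. Also $B_j^Q\ne0$, as it contains the identity of the algebra $B_j$. Taking $S=Q$ in \eqref{eq:fixed} shows that no $M_j^Q$ can vanish. Thus $\gr M\cong\F_pK$ as $P$-modules, and equality holds in \eqref{eq:fixed} for all $S$.

If $M$ is elementary abelian, its decomposition into isotypic components under $K\times K$ gives $M\cong\gr M\cong\F_pK$, as required. Otherwise its Frattini subgroup $M'$ is non-trivial. Choose a $P$-invariant normal subgroup $M''<M'$ of $M$ such that $M'/M''$ is central in $M/M''$ and irreducible, say isomorphic to $B_j$. By isotypic decomposition again, $M/M'$ is a quotient of $V_j$.

Equality in \eqref{eq:fixed} forces $(M/M'')^S\to(M/M')^S$ to be onto for every $S\le P$. Taking for $S$ the stabilizers of orbit representatives, we obtain a $P$-equivariant section of $M/M''\to M/M'$ that preserves the identity. Its $2$-cocycle is normalized and equivariant. Pulled back to $V_j$, it defines an extension that maps onto $M/M''$, which is not elementary abelian. This contradicts (R2).

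(ii) There are Galois conjugate orbits $O_j\ne O_k$. Let $e_j\in\Z_pK$ be the central idempotent attached to $O_j$; it commutes with $P$. For $S\le P$, the lattice $(\Z_pK)^S$ is spanned by orbit sums and reduces modulo $p$ to $(\F_pK)^S$. So $\dim B_j^S$ is the trace of $e_j$ on this lattice. That trace is a rational integer, and $e_k$ is Galois conjugate to $e_j$. Hence $|B_j^S|=|B_k^S|$ for all $S$.

Finite $P$-sets are determined by their numbers of fixed points under subgroups. So there is a $P$-equivariant bijection $B_j\to B_k$, which we may take to preserve $0$. Thus $\F_pK$ is isomorphic, as a pointed $P$-set, to the module $B_j\oplus V_k$, in which $B_j$ occurs twice. Transport the addition of this module.

(iii) Use the extension law on $\F_pK=V_j\oplus B_j$ given by a cocycle that violates (R2).
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first treat the two excluded classes of groups. The method is to perturb the index set by finitely many points for each group element, as in the theory of near actions \cite{Cor}.

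\begin{proposition}\label{prop:excluded}
If the infinite group $\Gamma_1$ is virtually cyclic or locally finite, then $\alpha_p$ is not superrigid for any $p$.
\end{proposition}

\begin{proof}
Suppose $I'$ is a $\Gamma$-set containing $I$, and $\sigma:I'\to I$ is a bijection such that each $\gamma$ satisfies $\sigma(\gamma i)=\gamma\sigma(i)$ for all but finitely many $i$. Identify $\F_p^{I'}$ with $\F_p^I$ through $\sigma$. The two actions of $\gamma$ then differ by a locally constant function with values in $\F_p^{(I)}$. So the topologically free action $\F_p\wr_{I'}\Gamma\curvearrowright\F_p^{I'}$ has the same germs as $\alpha_p$. We find $I'$ for which it is not conjugate to $\alpha_p$.

Let $\Gamma_1$ be virtually cyclic, and take $t,\epsilon$ as in \eqref{eq:sign}. The map $\sigma(i)=t^{\epsilon(i)}i$ is injective, and the complement $F$ of its image is finite and non-empty. By \eqref{eq:sign}, it commutes with each $\gamma$ outside a finite set. Extend it to a bijection from $I'=I\sqcup F$ to $I$, with $\Gamma$ acting trivially on the added copy of $F$. The group $\F_p\wr_{I'}\Gamma$ has non-trivial center, whereas $\F_p\wr_I\Gamma$ has trivial center.

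Now let $\Gamma_1$ be locally finite. Write $\Gamma$ as an increasing union of finite subgroups $P_n$, with $P_0=\{e\}$. Choose distinct points $i_k\in I$ such that the indicator functions of $\Stab(i_k)$ converge pointwise, say to that of a subgroup $H$. Let $I'$ be the disjoint union of $I$ and countably infinitely many copies of $\Gamma/H$. The $P_n$-orbit of $gH$ is isomorphic to that of $gi_k$ for all large $k$, so its type occurs infinitely often in $I$. Hence $I'\cong I$ as $P_n$-sets, for every $n$.

We can therefore choose increasing exhaustions $I'_n$ of $I'$ and $I_n$ of $I$ by finite $P_n$-invariant sets, with $I'_0=I_0=\emptyset$ and $I'_n\cong I_n$ as $P_n$-sets. By cancellation of finite $P_n$-sets, there are $P_n$-equivariant bijections $I'_{n+1}\setminus I'_n\to I_{n+1}\setminus I_n$. Their union $\sigma$ commutes with $P_n$ outside $I'_n$.

The action $\alpha_p$ is expansive, since $\Gamma$ is transitive on $I$. The action on $\F_p^{I'}$ is not. Indeed, for finite $F\subset I'$ the set $\Gamma F$ is a proper subset of $I'$, and two points that differ only outside $\Gamma F$ agree on $F$ after applying any group element.
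\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
By Proposition \ref{prop:excluded}, we may assume that $\Gamma_1$ is neither locally finite nor virtually cyclic. Then Theorem \ref{thm:laws} applies, and $\alpha_p$ is the action of $G_+$.

\textbf{Sufficiency.} Let $*$ be an invariant law, induced from $L$ as in \eqref{eq:induced}. In case (a), $L\cong\Z^d$ and $P_L=L\rtimes Q$, where $Q$ is finite because $L$ is generated by a finite conjugation-invariant set. So Proposition \ref{prop:Zd} applies. In case (b), $L$ is finite and Proposition \ref{prop:finite}(i) applies. In both cases $*$ is $\Gamma$-equivariantly isomorphic to addition. By Theorem \ref{thm:laws}, $\alpha_p$ is superrigid.

\textbf{Necessity.} The continuous $\Gamma$-endomorphisms of $(X,+)$ are the convolutions with finitely supported class functions on $\Gamma_1$, and they commute with each other. By Theorem \ref{thm:laws}, it is therefore enough to find an invariant law that either is not abelian of exponent $p$, or is abelian and has two non-commuting continuous $\Gamma$-endomorphisms.

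We use the following construction. Let $\pi:X\to X$ be continuous, linear and equivariant, and let $\beta:\pi X\times\pi X\to\ker\pi$ be a continuous equivariant normalized $2$-cocycle. Then
\[x*y=x+y+\beta(\pi x,\pi y)\]
is an invariant law. For a finite normal subgroup $K$, put $(\Sigma x)_i=\sum_{k\in K}x_{ik}$. The map $\Sigma$ is equivariant and $\Sigma^2=|K|\Sigma$. If (a) and (b) both fail, one of three cases occurs.

\emph{Case 1: some finite normal subgroup $K$ has order divisible by $p$.} Take $\pi=\Sigma$. Let $\beta$ apply, in each coordinate, the carry cocycle of the extension $\F_p\to\Z/p^2\Z\to\F_p$. Its values are constant on cosets of $K$, so they lie in $\ker\Sigma$. The $p$-th $*$-power of $1_{\{e\}}$ is $1_K\ne0$.

\emph{Case 2: $\Phi$ has an element of infinite order, and there is a finite normal subgroup $K\ne\{e\}$ with $p\nmid|K|$.} By \S\ref{ss:FC}, $\Phi$ contains a non-trivial free abelian subgroup that is normal in $\Gamma_1$. Let $C\ne\{e\}$ be a $\Gamma_1$-conjugacy class in it. The elements of $C$ lie in distinct non-trivial cosets of $K$. Put
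\[\pi=1-|K|^{-1}\Sigma,\qquad (Ty)_i=\sum_{c\in C}y_{ic},\qquad\beta(x,y)=\Sigma(x\cdot Ty),\]
where the dot is the pointwise product. The map $\beta$ is bilinear, hence a cocycle, and it takes values in $\ker\pi$. Take $k\in K\setminus\{e\}$, $c\in C$, $x=1_{\{e\}}-1_{\{k\}}$ and $y=1_{\{c\}}$. Then $\pi x=x$, and $\pi y$ is supported on $Kc$. So
\[\beta(\pi x,\pi y)_e=(\pi y)_c-(\pi y)_{kc}=1,\qquad\beta(\pi y,\pi x)_e=0.\]
Thus $*$ is not abelian.

\emph{Case 3: some finite normal subgroup $K$ with $p\nmid|K|$ violates (R1) or (R2).} Induce the law given by Proposition \ref{prop:finite}(ii) or (iii). In the first situation, the non-commuting $P_K$-endomorphisms induce non-commuting $\Gamma$-endomorphisms. In the second, the induced law is not abelian of exponent $p$.

This proves the criterion. The last assertion of the theorem follows from (a) and Case 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
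By \S\ref{ss:FC}, $\Phi$ is torsion-free. Apply Theorem \ref{thm:full}.
\end{proof}

\begin{example}\label{ex:five}
Let $\Gamma_1$ be the semidirect product of $K=\Z/5\Z$ with the free group of rank two, both generators acting by inversion. This group is finitely generated, non-torsion and non-amenable, and it has trivial center. Here $\Phi=K$, and $P_K$ is dihedral of order $10$.

Let $p\neq5$ be odd. Condition (R1) holds exactly when $-1$ and $p$ generate $(\Z/5\Z)^\times$, that is, when $p\equiv\pm2\pmod5$. In that case $\F_pK=\F_p\oplus B$. Over an algebraic closure, $B$ is a sum of two non-isomorphic irreducible orthogonal representations, so it has no non-zero invariant alternating form. Hence (R2) holds.

Thus, for odd $p$, the action $\alpha_p$ is superrigid if and only if $p\equiv\pm2\pmod5$. In particular, the icc hypothesis of \cite[Theorem 1.1]{J} cannot be weakened to triviality of the center.
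\end{example}

\section{Questions}\label{sec:questions}

Two problems are left open by our results.

1. Let $\Gamma$ be a finitely generated, torsion-free, one-ended group. Is the ordinary wreath product action $\F_p\wr\Gamma\curvearrowright\F_p^\Gamma$ superrigid? Theorem \ref{thm:laws} reduces this to a question about invariant laws on $\F_p^\Gamma$, which we have answered only for abelian $\Gamma$.

2. Definition \ref{def:prigid} can be checked by a finite computation in each case. Is there a structural description of the finite groups that occur as $p$-rigid normal subgroups?

\end{document}
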